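\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}

\title{Finite-sample sequential inference for U-statistics:\\
how short can an interval be at a given distribution?}
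\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential procedures for degree-two U-statistics are usually asymptotic and
require knowing whether the kernel is degenerate. We study intervals that are
valid in finite samples under all distributions. We prove that the sum of the
Bernstein and Gin\'e--Lata{\l}a--Zinn deviation bounds is, up to a universal
constant, a \emph{lower} bound on the expected length of any such interval. This
holds for every bounded kernel, at every individual distribution and sample
size. For positive semidefinite kernels, including that of the maximum mean
discrepancy, the bound is the exact order of the optimal length. An explicit
data-driven interval matches it up to one additional term, which cannot be
removed for general kernels and is absent for the squared norm of a mean in a
Hilbert ball. The time-uniform version has the sharp
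law-of-the-iterated-logarithm (LIL) constant for nondegenerate kernels and the
optimal rate for degenerate ones, and it yields a test of degenerate nulls with
the sharp LIL constant. We also show that tests based on nonnegative
supermartingales can need polynomially more observations. The construction covers
independence testing with unknown marginals and any number of kernels.
\end{abstract}

\section{Introduction}\label{sec:intro}

The squared maximum mean discrepancy (MMD) \citep{Gretton12} and many related
discrepancies have the form $\theta=\E h(X_1,X_2)$. The corresponding U-statistic
has Gaussian fluctuations of order $n^{-1/2}$ when its first projection is
nonzero \citep{Hoeffding48}, and non-Gaussian fluctuations of order $n^{-1}$
otherwise. For a discrepancy, the null hypothesis lies in the second case and
typical alternatives lie in the first. An interval for $\theta$ must therefore
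work in both cases and in between.

Recent sequential methods treat the two cases separately. \citet{CaiHuLi26}
couple the statistic to a Brownian motion or to a Gaussian chaos, and estimate
the spectrum of the latter. \citet{Liu26} calibrate the chaos by a multiplier
bootstrap. \citet{LiCaiHu26}, whose paper is our starting point, reweight a
degenerate statistic into a martingale and obtain a radius of order
$\sqrt{\log n\,\log\log\log n}/n$. They leave empirical centering and growing
dimension open. These methods allow unbounded kernels, but their guarantees are
limits as the start of monitoring tends to infinity, with the distribution fixed
and its order of degeneracy known.

For bounded kernels there are finite-sample results. The inequality of
\citet{GLZ00}, given explicit constants by \citet{HRB03}, involves unknown
parameters. The empirical Bernstein bound of \citet{MaurerPontil18}, which
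improves on \citet{Peel10}, adapts to the variance but keeps a worst-case
remainder of order $1/n$. For MMD, \citet{ManoleRamdas23} derive confidence
sequences from worst-case concentration, and \citet{WolferAlquier22} adapt to the
trace of the covariance. The closest upper bounds are those of
\citet{BlanchardFermanian23}. They test the norm of a mean at a fixed sample
size, using estimated operator and Hilbert--Schmidt norms, and prove minimax
lower bounds in Gaussian models.

Less is known about the length that is necessary. For linear functionals, optimal
rates are given by the Hellinger modulus of continuity \citep{DonohoLiu91}. This
principle fails for quadratic functionals, where lower bounds use priors designed
for a particular kernel and smoothness class
\citep{BickelRitov88,IngsterSuslina03}. The lower bounds for kernel discrepancies
in \citet{Cribeiro26} concern the worst distribution. Bounds at each distribution
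are known in other problems, such as identity testing \citep{Valiant17}.

Our main theorem is a lower bound for an arbitrary bounded kernel at an arbitrary
distribution. It says that each of the six terms in the Bernstein and
Gin\'e--Lata{\l}a--Zinn bounds is needed by every valid interval, whether or not
the interval is based on the U-statistic. The difficult term is the
Hilbert--Schmidt norm. A general kernel has no bounded eigenbasis along which to
perturb the distribution. We first replace the distribution by a random atomic
measure whose atom sizes are adapted to the kernel, and then tilt the atoms by a
Gaussian field.

For positive semidefinite kernels we prove a matching upper bound. We also
construct finite-sample confidence sequences that need no information about
degeneracy. They rest on a maximal form of the Gin\'e--Lata{\l}a--Zinn inequality
with the sharp leading constant. Finally, we exhibit alternatives that these
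sequences detect with $O(d^{1/2}\log\log d)$ observations, while every test
supermartingale needs order $d^{2/3}$.

Section~\ref{sec:method} introduces the benchmark and the procedure, and
Section~\ref{sec:main} states the results. Section~\ref{sec:ext} treats empirical
centering and several kernels, Section~\ref{sec:comp} treats computation, and
Section~\ref{sec:concl} lists what remains open. The proofs are in the appendix.

\section{Methodology}\label{sec:method}

Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$ on a standard Borel space $\cX$. We
always assume (A1), and we assume (A2) only where stated.
\begin{itemize}
\item[(A1)] The kernel $h:\cX^2\to\R$ is symmetric, measurable and bounded.
\item[(A2)] $h(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for a measurable map $\Phi$
into a separable Hilbert space.
\end{itemize}
Some restriction like boundedness is needed for finite-sample inference, even for
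a mean \citep{BahadurSavage56}. For finite signed measures put
$h(\mu,\nu)=\iint h\,d\mu\,d\nu$, where a point $x$ stands for $\delta_x$. Then
$\theta=\theta(P)=h(P,P)$. Define, for \emph{all} $x,y\in\cX$,
\[
h_1(x)=h(x,P)-\theta,\qquad h_2(x,y)=h(x,y)-\theta-h_1(x)-h_1(y).
\]
The statistic $U_n=\binom n2^{-1}\sum_{i<j\le n}h(X_i,X_j)$ satisfies
\begin{equation}\label{eq:hoeffding}
U_n-\theta=\frac2n\sum_{i\le n}h_1(X_i)
+\frac1{n(n-1)}\sum_{i\ne j\le n}h_2(X_i,X_j).
\end{equation}

For a real or Hilbert-valued function $f$, let $\sd(f)^2=P\|f-Pf\|^2$ and
$\osc(f)=\sup_{x,x'}\|f(x)-f(x')\|$. Let $\cK$ be the operator on $L^2(P)$ with
kernel $h_2$, and let $\cH=\{h(\cdot,y)-h(\cdot,y'):y,y'\in\cX\}$. Six parameters
describe the pair $(h,P)$:
\begin{gather*}
\sigma=\sd(h_1),\qquad a=\osc(h_1),\qquad
\tau=\|\cK\|_{\rm HS},\qquad \lambda=\|\cK\|_{\op},\\
b=\sup_{f\in\cH}\sd(f),\qquad A=\sup_{f\in\cH}\osc(f).
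\end{gather*}
Only $A$ is known. We have $|h_1|\le a$, $\|h_2(\cdot,y)\|_{L^2(P)}\le b$ and
$|h_2|\le A$, and degeneracy means $\sigma=0$. With $\eps=t/n$, set
\begin{equation}\label{eq:R}
R_n(P,t)=\sigma\eps^{1/2}+a\eps+\frac{\tau\sqrt t}{n}
+\lambda\eps+b\eps^{3/2}+A\eps^2 .
\end{equation}
Up to constants, the first two terms are Bernstein's bound for the first sum in
\eqref{eq:hoeffding}, and the other four are the Gin\'e--Lata{\l}a--Zinn bound for
the second. We also write $\cE_n=\E\sup_{f\in\cH}|P_nf-Pf|\le A$, where $P_n$ is
the empirical measure.

Under (A2), $\theta=\|P\Phi\|^2$ and $A=\osc(\Phi)^2$, while $\tau$ and $\lambda$
are the Hilbert--Schmidt and operator norms of the covariance of $\Phi(X_1)$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:cs}
\sigma\le\sqrt{\lambda\theta},\qquad a\le\sqrt{A\theta},\qquad
b\le\sqrt{A\lambda},\qquad \cE_n\le A/\sqrt n .
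\end{equation}

\noindent\textbf{Squared norm of a mean.}
Let $\cX$ be the unit ball of a separable Hilbert space and $\Phi(x)=x$. Then
$A=4$ and $a=\sqrt{A\theta}$. This is the model for any kernel discrepancy when
only a bound on the feature map is used.

\medskip
\noindent\textbf{Maximum mean discrepancy.}
For paired observations $x=(y,z)$ and a bounded feature map $\phi$, take
$\Phi(x)=\phi(y)-\phi(z)$. Then $\theta$ is the squared MMD between the two
marginals.

\medskip
We compare procedures with a local benchmark of the kind used by
\citet{CaiLowXia13}. The length of an interval $\cC$ is $|\cC|$, with
$|\varnothing|=0$.

\begin{definition}[Honest intervals and sequences]
An interval $\cC$, possibly randomized, is honest at level $\alpha$ if
$\Pp_Q\{\theta(Q)\in\cC\}\ge1-\alpha$ for every law $Q$ on $\cX$. A sequence
$(\cC_n)_{n\ge4}$, with $\cC_n$ based on $X_1,\ldots,X_n$, is honest if
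$\Pp_Q\{\theta(Q)\in\cC_n\text{ for all }n\}\ge1-\alpha$ for every $Q$.
\end{definition}

\begin{definition}[Optimal length at $P$]
Let $L_n(P,\alpha)$ be the infimum of $\E_P|\cC|$ over honest intervals based on
$n$ observations. The interval may be designed for the given $P$.
\end{definition}

\noindent\textbf{Empirical bounds for the parameters.}
Fix integers $m,N$ and a number $t\ge1$. For $i\le m$ let
\[
\xi_i=(\delta_{X_{4i-3}}-\delta_{X_{4i-2}})/\sqrt2,\qquad
\eta_i=(\delta_{X_{4i-1}}-\delta_{X_{4i}})/\sqrt2 .
\]
Let $\widehat P$ be the empirical measure of the $2m$ observations in the
$\eta_i$. Put $S(f)^2=m^{-1}\sum_i\|\xi_if\|^2$ and
$\mathbf G=m^{-1}(h(\xi_i,\eta_j))_{i,j\le m}$, and define
\begin{gather*}
\hat\sigma=S(h(\cdot,\widehat P)),\qquad \hat a=\osc(h(\cdot,\widehat P)),\\
\hat\tau=\|\mathbf G\|_F,\qquad \hat\lambda=\|\mathbf G\|_{\op},\qquad
\hat b=\sup_{f\in\cH}S(f).
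\end{gather*}
With $\gamma=\sqrt{t/(2m)}$, enlarge these to
\begin{gather*}
\bar b=\hat b+\gamma A,\qquad \bar a=\hat a+2\gamma\bar b+\gamma^2A,\qquad
\bar\tau=\hat\tau+2\gamma\bar b,\\
\bar\lambda=\hat\lambda+2\gamma\bar b,\qquad
\bar\sigma=\hat\sigma+\gamma\bar a+2\gamma\bar\lambda .
\end{gather*}

\noindent\textbf{The intervals.}
Put $\eps=t/N$ and $\bar\rho=\bar\tau\sqrt t/N+\bar b\eps^{3/2}+A\eps^2$. For
$4m\le n\le N$, let $\cC_n=[U_n\pm r_n]$, where $r_n=r_{n,1}+r_{n,2}$ and
\[
r_{n,1}=\frac Nn\bigl(2\bar\sigma\sqrt{2\eps}+\bar a\eps\bigr),\qquad
r_{n,2}=\frac{N^2}{n(n-1)}
\Bigl(2\bar\lambda\eps+6\sqrt{\bar\lambda\eps\bar\rho}+30\bar\rho\Bigr).
\]
Under (A2) the two empirical suprema can be avoided. Let
$\mathbf G_0=m^{-1}(h(\xi_i,\xi_j))_{i,j\le m}$. Define $r_n(\vartheta)$ by
replacing $\hat b$ with $(A\|\mathbf G_0\|_{\op})^{1/2}$ and $\bar a$ with
$\sqrt{A\vartheta}$ throughout, and put
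\[
\cC_n^+=\{\vartheta\ge0:|U_n-\vartheta|\le r_n(\vartheta)\}.
\]
This set is an interval because $r_n(\cdot)$ is concave.

\medskip
\noindent\textbf{Calibration.}
The \emph{fixed-sample} version takes $m=\lfloor n/4\rfloor$, $N=n$ and
$t=\log(15/\alpha)$. The \emph{sequential} version uses stitching
\citep{Howard21}. For $k\ge0$ let
\[
n_k=\lceil4\exp\{k/\log(k+e)\}\rceil,\qquad
\pi_k=\frac1{\log_2(k+2)}-\frac1{\log_2(k+3)} .
\]
For $n_k\le n<n_{k+1}$, take $m=\lfloor n_k/4\rfloor$, $N=n_{k+1}$ and
$t=t_k=\log\{15/(\alpha\pi_k)\}$. Write $\ell_n=\log\log n$. Then
$\sum_k\pi_k=1$, $n_{k+1}\le3n_k$, $n_{k+1}/n_k\to1$ and
$\log(1/\pi_k)\sim\ell_{n_k}$.

\section{Main Results}\label{sec:main}

The letters $c$ and $C$ denote positive universal constants. They do not depend
on $\cX$, $h$, $P$, $n$ or $\alpha$. We begin with the lower bound.

\begin{theorem}\label{thm:lower}
Under (A1), for every $P$, every $n$ and every $\alpha\in[e^{-n},1/8]$,
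\[
L_n(P,\alpha)\ge c\,R_n\bigl(P,\log(1/\alpha)\bigr).
\]
\end{theorem}

The upper bounds use the following inequality. By the LIL recalled below, its
constant $2$ cannot be reduced.

\begin{theorem}\label{thm:glz}
Under (A1), let $N\ge2$, $t\ge1$, $\eps=t/N$ and
$\rho=\tau\sqrt t/N+b\eps^{3/2}+A\eps^2$. With probability at least $1-5e^{-t}$,
\[
\max_{n\le N}\frac1{N^2}\Bigl|\sum_{i\ne j\le n}h_2(X_i,X_j)\Bigr|
\le2\lambda\eps+6\sqrt{\lambda\eps\rho}+30\rho .
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Assume (A1), and let $\alpha\in(0,1)$ and $n\ge4$. Put $t=\log(e/\alpha)$ for the
fixed-sample version and $t=\log(e/\alpha)+\ell_n$ for the sequential version.
\begin{enumerate}[label=(\alph*)]
\item The interval, respectively the sequence, $\cC_n$ is honest at level
$\alpha$. For every $P$,
\[
\E_P|\cC_n|\le C\{R_n(P,t)+\cE_n\,t/n\}.
\]
\item Under (A2), $\cC_n^+$ is honest in the same sense. For every $P$,
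\[
\E_P|\cC_n^+|\le C\{R_n(P,t)+\sqrt{A\theta}\,t/n\}.
\]
\end{enumerate}
\end{theorem}

Together these results identify the optimal length.

\begin{corollary}\label{cor:opt}
Assume (A1), and let $n\ge4$ and $\alpha\in[e^{-n},1/8]$.
\begin{enumerate}[label=(\alph*)]
\item Under (A2), for every $P$,
\[
c\,R_n(P,\log(1/\alpha))\le L_n(P,\alpha)\le C\,R_n(P,\log(1/\alpha)).
\]
\item For the squared norm of a mean, the fixed-sample interval satisfies
$\E_P|\cC_n^+|\le CL_n(P,\alpha)$ at all $P$ simultaneously. For any other kernel
satisfying (A2), this holds at all $P$ with $\theta(P)=0$.
\item For any kernel, the fixed-sample interval satisfies
$\E_P|\cC_n|\le CL_n(P,\alpha)$ whenever
$\cE_n\le a+\lambda+\sigma\sqrt{n/\log(1/\alpha)}$. For fixed $P$ and $\alpha$,
this holds for all large $n$ if $\sigma>0$, or if $\lambda>0$ and $\cE_n\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:extra}
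The term $\cE_nt/n$ cannot be dropped for general kernels, whatever procedure is
used. There are $h$ and $P$ with $R_n(P,t)\le2t^2/n^2$ and
$L_n(P,e^{-t})\ge t/(5n)$ for all $\log8\le t\le n$.
\end{remark}

The next theorem gives the almost sure behavior of the sequential version, and
shows that its iterated logarithm is necessary.

\begin{theorem}\label{thm:lil}
Assume (A1), and fix $P$ and $\alpha$.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, $r_n\sqrt{n/(2\ell_n)}\to2\sigma$ and
$nr_{n,2}/\ell_n\to2\lambda$. If $\sigma=0$, then $r_n=O(\ell_n/n)$ almost
surely.
\item Every honest sequence $(\cC_n')$ satisfies, with $P$-probability at least
$1-2\alpha$,
\[
\limsup_n|\cC_n'|\sqrt{n/\ell_n}\ge\sigma\ \text{ if }\sigma>0,\qquad
\limsup_n|\cC_n'|\,n/\ell_n\ge\lambda/4\ \text{ if }\sigma=0 .
\]
\end{enumerate}
\end{theorem}

The limits in (a) are the LIL constants of $U_n$. Indeed, almost surely
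$\limsup_n|U_n-\theta|\sqrt{n/(2\ell_n)}=2\sigma$, and
$\limsup_nn|U_n-\theta|/\ell_n=2\lambda$ when $\sigma=0$ \citep{Dehling89}.

\begin{corollary}\label{cor:test}
Assume (A1) and use the sequential version.
\begin{enumerate}[label=(\alph*)]
\item If $\theta(P)=\theta_0$ and $\sigma(P)=0$, then
$\Pp(\exists n\ge4:|U_n-\theta_0|>r_{n,2})\le\alpha$.
\item Under (A2), rejecting $\theta=0$ as soon as $0\notin\cC_n^+$ has level
$\alpha$. If $\theta>0$, the probability of no rejection by time $n$ is at most
$\alpha+C\sqrt{D_n/\theta}$, where
\[
D_n=\tau\sqrt t/n+\lambda t/n+At^2/n^2,\qquad t=\log(e/\alpha)+\ell_n .
\]
\end{enumerate}
\end{corollary}

Part (a) concerns the degenerate setting of \citet{LiCaiHu26}. For bounded
kernels it gives a finite-sample guarantee with radius asymptotic to
$2\lambda\ell_n/n$, in place of order $\sqrt{\log n\,\log\log\log n}/n$. The LIL
boundary of \citet{CaiHuLi26} has order $\ell_n/n$, but under (A2) its constant
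exceeds twice the trace of $\cK$.

Finite-sample sequential tests are usually built from nonnegative
supermartingales. No such test achieves Corollary~\ref{cor:test}(b). Take the
squared norm of a mean on the unit ball of $\R^d$, and for $v\in\{\pm1\}^d$ let
$P_v$ be uniform on the signed basis vectors $v_1e_1,\ldots,v_de_d$.

\begin{proposition}[Supermartingale tests are suboptimal]\label{prop:bet}
Let $M_n=M_n(X_1,\ldots,X_n)\ge0$, with $M_0\le1$, be a supermartingale under
every i.i.d.\ law on the ball with mean zero. Then
\[
\min_v\Pp_{P_v}\Bigl(\max_{k\le n}M_k\ge1/\alpha\Bigr)\le\alpha\exp(n^{3/2}/d).
\]
For fixed $\alpha\le1/8$, power $1/2$ against all $P_v$ thus requires
$n\ge d^{2/3}$. The test in Corollary~\ref{cor:test}(b) reaches this power with
$n=O(d^{1/2}\log\log d)$.
\end{proposition}

The reason is that a supermartingale remains valid when the null law changes over
time, as \citet{Ramdas22} observed for exchangeability. See \citet{Clerico24} for
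the optimality of betting when the null fixes the conditional mean.

\section{Extension to empirical centering and multi-dimensional kernels}
\label{sec:ext}

\noindent\textbf{Independence testing with unknown marginals.}
Let $(Y_i,Z_i)$ be i.i.d., and let $\phi$ and $\chi$ be bounded feature maps.
Group the observations in disjoint pairs, as in \citet{Podkopaev23}, and set
\[
\Phi\{(y,z),(y',z')\}=\tfrac12\{\phi(y)-\phi(y')\}\otimes\{\chi(z)-\chi(z')\}.
\]
The mean of $\Phi$ is the cross-covariance operator. Hence $\theta$ is the
Hilbert--Schmidt independence criterion \citep{Gretton05}, and $h$ involves no
unknown centering. Theorem~\ref{thm:upper}(b) gives a finite-sample confidence
sequence for $\theta$ under arbitrary dependence between $Y$ and $Z$. Under
independence, the covariance of $\Phi$ is the tensor product of the covariances
of $\phi(Y)$ and $\chi(Z)$. Thus $\tau$ and $\lambda$ equal those of the
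population-centered kernel used by \citet{LiCaiHu26}, and the cost of not knowing
the marginals in these terms is a factor two in sample size.

\medskip
\noindent\textbf{Many kernels.}
Given $d$ kernels satisfying (A1), run each sequence at level $\alpha/d$. By a
union bound, the resulting rectangles cover the parameter vector at all times
with probability at least $1-\alpha$. Theorem~\ref{thm:upper} bounds each side
with $t$ increased by $\log d$. Since the guarantee is nonasymptotic, $d$ may
exceed $n$, and the components may have different orders of degeneracy.

\section{Online implementation and computational cost}\label{sec:comp}

Updating $U_n$ takes $n-1$ kernel evaluations. The parameter bounds change only
at the times $n_k$, of which there are $O(\log n\,\log\log n)$ up to time $n$.
For $\cC_n^+$, each change needs sums of kernel values and the largest singular
values of $\mathbf G$ and $\mathbf G_0$. For $\cC_n$, it needs the largest
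singular value of $\mathbf G$ and the suprema $\hat a$ and $\hat b$. The radii
increase with $A$ and with each estimate, so any of these may be replaced by an
upper bound without losing coverage.

\section{Concluding remarks}\label{sec:concl}

The classical deviation bound \eqref{eq:R} limits every honest interval at every
distribution, and for positive semidefinite kernels it determines the optimal
length. Sharp LIL boundaries are available with finite-sample coverage.

Three questions remain open. For indefinite kernels with large $\cE_n$, we only
locate $L_n$ between $R_n$ and $R_n+\cE_nt/n$. For a general positive
semidefinite kernel, we do not know whether one interval attains $L_n$ at all $P$
and all $n$. Kernels of higher degree are not covered, apart from reductions such
as the one in Section~\ref{sec:ext}. In addition, the lower-order constants have
not been optimized. We report no simulations, and we expect the intervals to be
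conservative at moderate sample sizes.

\appendix

\section{Proof of the lower bound}\label{app:lower}

For finite measures write $|\mu|=\mu(\cX)$ and
$d^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. Throughout the appendix,
$\psi(u)=e^u-1-u$.

\subsection{The Hellinger modulus}

\begin{lemma}\label{lem:modulus}
For $0<\eps\le1$, let
$\omega(P,\eps)=\sup\{|\theta(Q)-\theta(P)|:d^2(P,Q)\le\eps\}$. Then
\[
\sigma\eps^{1/2}+a\eps+\lambda\eps+b\eps^{3/2}+A\eps^2\le C\omega(P,\eps).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(P,\eps)$. Let $\mathcal N$ consist of the measures
$\eps(\delta_x-P)$ and the measures $fP$ with $Pf=0$, $|f|\le1$ and
$Pf^2\le\eps$. For $\nu\in\mathcal N$, $P+\nu$ is a law with
$d^2(P,P+\nu)\le2\eps$. By convexity, $d^2(P,P+(\nu+\nu')/4)\le\eps$ for
$\nu,\nu'\in\mathcal N$. The identities
\begin{align*}
h(\nu,\nu')/8&=\theta(P+\tfrac{\nu+\nu'}4)-\theta(P+\tfrac\nu4)
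-\theta(P+\tfrac{\nu'}4)+\theta(P),\\
\nu h_1/2&=\theta(P+\tfrac\nu4)-\theta(P)-h(\nu,\nu)/16
\end{align*}
give $|h(\nu,\nu')|\le24\omega$ and $|\nu h_1|\le5\omega$.

Let $\mathcal N'$ consist of the measures $\eps(\delta_x-\delta_{x'})/2$ and all
$fP$ with $Pf=0$ and $Pf^2\le\eps$. For bounded $g$ we claim that
$\sup_{\mathcal N'}|\nu g|\le\sup_{\mathcal N}|\nu g|$. We may assume $Pg=0$. The
right side is at least $\eps\sup|g|\ge\eps\osc(g)/2$. It is also at least
$\sqrt\eps\sd(g)$: either $\sd(g)\le\sqrt\eps\sup|g|$, or
$f=\sqrt\eps\,g/\sd(g)$ is allowed in $\mathcal N$. This proves the claim.

Applying the claim in one variable at a time extends both bounds to
$\mathcal N'$. The bound on $\nu h_1$ then controls $\sigma\eps^{1/2}$ and
$a\eps$. The bound on $h(\nu,\nu')$ controls the other three terms.
\end{proof}

\subsection{Reduction to a Poisson test}

Let $t=\log(1/\alpha)\in[2,n]$. Fix an honest interval $\cC$ of finite expected
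length under $P$, and a number $w>8\E_P|\cC|$. After subtracting a constant from
$h$, we may assume $\theta(P)=0$. Let $J$ be a large universal integer, chosen
last, and put $N=Jn$ and $\eps=t/N\le1/J$. The constants $C$ in this appendix do
not depend on $J$. Since $R_N\ge R_n/J^2$, it suffices to prove
$w\ge cR_N(P,t)$.

Call a finite measure $\nu$ \emph{far} if $|h(\nu,\nu)|>w|\nu|^2$, and let
$\Pi_\nu$ be the law of the Poisson process with intensity $\nu$. We define a
test $\varphi\in[0,1]$ on finite point configurations. If there are fewer than
$N$ points, then $\varphi=0$. Otherwise, order the points at random and compute
$\cC$ on each of the first $J$ blocks of size $n$. Let $\varphi$ be the
probability that at least half of these intervals lie in $[-w,w]$.

One interval lies in $[-w,w]$ with probability at least $3/4$ under $P$. It does
so with probability at most $\alpha$ under $\nu/|\nu|$ if $\nu$ is far. The
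Hoeffding and Chebyshev inequalities, and the bound
$2^J\alpha^{J/2}\le\alpha^{J/6}$, give
\begin{equation}\label{eq:test}
\Pi_{2NP}\varphi\ge1-e^{-J/8}-2/J,\qquad
\Pi_\nu\varphi\le e^{-Jt/6}\ \text{ for every far }\nu .
\end{equation}

\begin{lemma}\label{lem:ball}
Suppose that $\Pi_\mu\varphi\ge e^{-Lt}$, $d^2(\mu,\nu)\le Lt$ and $J>48L$. Then
$|h(\nu,\nu)|\le17w\max(|\mu|,|\nu|)^2$.
\end{lemma}

\begin{proof}
Let $\nu_z=(1-z)\mu+z\nu$ with $0\le z\le1/2$. Since $\nu_z\ge\mu/2$,
\[
\int(d\mu/d\nu_z-1)^2d\nu_z\le(1+\sqrt2)^2d^2(\mu,\nu_z)\le6Lt .
\]
The exponential of the left side is the second moment of
$d\Pi_\mu/d\Pi_{\nu_z}$ under $\Pi_{\nu_z}$. By Cauchy--Schwarz,
$\Pi_{\nu_z}\varphi\ge e^{-8Lt}$, so $\nu_z$ is not far. The function
$f(z)=h(\nu_z,\nu_z)$ is quadratic, and hence $f(1)=3f(0)-8f(1/4)+6f(1/2)$.
\end{proof}

Taking $\mu=2NP$, $\nu=2NQ$ and $L=2$ gives $\omega(P,\eps)\le17w$.
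Lemma~\ref{lem:modulus} therefore bounds five of the six terms of $R_N$ by $Cw$.
Since $\tau\le\|h\|_2$, where the norm is that of $L^2(P\otimes P)$, it remains
to show that $w\ge\kappa\|h\|_2\sqrt t/N$ for a small universal $\kappa\in(0,1)$.
The constants $C$ will not depend on $\kappa$.

Suppose that this fails. After rescaling $h$ and $w$,
\begin{equation}\label{eq:contra}
N^2\|h\|_2^2=t,\qquad w<\kappa t/N^2 .
\end{equation}
The five bounds already proved give $a\le C\kappa/N$, $b\le C\kappa/\sqrt{Nt}$
and $A\le C\kappa/t$. For small $\kappa$, it follows that everywhere
\begin{equation}\label{eq:small}
|h|\le1,\qquad v(y):=N\!\int h^2(x,y)\,P(dx)\le1 .
\end{equation}
Note that $N\int v\,dP=t$.

\subsection{Atoms adapted to the kernel}

Replacing $P$ by a large random sample from it is a known device in
distribution-free inference \citep{Barber20}. Here the atom sizes depend on the
kernel and are chosen in two stages.

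\begin{lemma}\label{lem:atoms}
For large $J$ there are finitely many points $z_j$ with weights $p_j\in(0,1]$,
divided into two groups, with the following properties. Put
$\mu=\sum_jp_j\delta_{z_j}$ and $K_{jl}=\sqrt{p_jp_l}\,h(z_j,z_l)$.
\begin{enumerate}[label=(\roman*)]
\item $N\le|\mu|\le3N$ and $\sum_jp_j^2+\|K\|_F^2\le Ct$.
\item There is a matrix $H$, with columns indexed by the first group and rows by
the second, whose entries are $0$ or the corresponding entries of $K$. It
satisfies $\|H\|_F^2\ge t/8$, and its row or column with index $j$ has squared
norm at most $12p_j^2$.
\item If $I_j$ are independent Bernoulli$(p_j)$ variables, then
$\E\varphi(\sum_jI_j\delta_{z_j})\ge7/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(x,y)=h(x,y)\mathbf 1\{v(x)\le v(y)\}$. By symmetry, $N^2\|g\|_2^2\ge t/2$.
The first group is a Poisson process of points $y$ with intensity $NP(dy)/p(y)$
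and weights $p(y)=\max\{v(y),\eps\}$. Given it, put
\[
V(x)=\sum_yp(y)g^2(x,y),\qquad q(x)=\min[1,\max\{V(x),\eps\}].
\]
The second group is a Poisson process of points $x$ with intensity $NP(dx)/q(x)$
and weights $q(x)$. Put $V'(y)=\sum_xq(x)g^2(x,y)$. Define
$H_{xy}=\sqrt{q(x)p(y)}\,g(x,y)$ if $V(x)\le12$ and $V'(y)\le12p(y)$, and
$H_{xy}=0$ otherwise. Since $V(x)\le12$ implies $V(x)\le12q(x)$, the row and
column bounds in (ii) hold.

We use the Mecke formula \citep[Theorem~4.1]{LastPenrose17}: the expected sum of
a function over Poisson points is the integral, against the intensity, of its
expectation with that point added. Applying it to the second group and then to
the first gives
\[
\E\|H\|_F^2=N^2\iint g^2(x,y)\,
\Pp^{x,y}\{V(x)\le12,\ V'(y)\le12p(y)\}\,P(dx)P(dy).
\]
Under $\Pp^{x,y}$, the point $y$ is added to the first group, the second group is
then generated, and $x$ is added to it. If $g(x,y)\ne0$, then
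$v(x)\le v(y)\le p(y)$, and so
\begin{align*}
\E^{x,y}V(x)&\le v(x)+p(y)\le2p(y)\le2,\\
\E^{x,y}V'(y)&\le v(y)+\E^{x,y}q(x)\le v(y)+2p(y)+\eps\le4p(y).
\end{align*}
By Markov's inequality the probability in the integral is at least
$1-1/6-1/3=1/2$. Thus $\E\|H\|_F^2\ge t/4$.

Next, $\|H\|_F^2\le\Xi:=\sum_xq(x)V(x)$ and $\E\Xi\le t$. By \eqref{eq:small},
$\E V(x)^2\le v(x)^2+v(x)\le2v(x)$. Conditioning on the first group gives
\[
\Var\Xi\le N\!\int\E V^2\,dP+N\!\int pv^2\,dP\le3t .
\]
Hence $\E\|H\|_F^4\le4t^2$, and the Paley--Zygmund inequality yields
$\Pp(\|H\|_F^2\ge t/8)\ge1/256$.

The same formulas give $\E\sum_jp_j^2\le4t$, $\E\|K\|_F^2\le8t$, $\E|\mu|=2N$ and
$\Var|\mu|\le4t$. For a suitable $C$, property (i) therefore fails with
probability at most $1/1024+4/J$. Finally, keep each point with probability equal
to its weight. The first group becomes a Poisson process with intensity $NP$. So
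does the second, conditionally on the first. Their union has law $\Pi_{2NP}$. By
\eqref{eq:test} and Markov's inequality, (iii) fails with probability at most
$1/1024$ for large $J$. Some realization thus satisfies (i)--(iii).
\end{proof}

\subsection{Gaussian tilting}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the atoms of Lemma~\ref{lem:atoms}, and write $h_{jl}=h(z_j,z_l)$. We
construct far measures that contradict \eqref{eq:test}.

\emph{Step 1: the covariance.}
Let $s\in(0,1/5]$. The singular value decomposition of $H$ shows that both
matrices
\[
B^\pm=s\begin{pmatrix}(HH^\top)^{1/2}&\pm H\\ \pm H^\top&(H^\top H)^{1/2}\end{pmatrix}
\]
are positive semidefinite. Since $\langle K,B^+-B^-\rangle=4s\|H\|_F^2$, one of
them, denoted by $B$, satisfies $|\langle K,B\rangle|\ge st/4$. The diagonal
blocks of $B^2$ are $2s^2HH^\top$ and $2s^2H^\top H$. Hence
$B_{jj}^2\le(B^2)_{jj}\le24s^2p_j^2$. The covariance matrix
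$\Gamma_{jl}=B_{jl}/\sqrt{p_jp_l}$ therefore satisfies
\begin{equation}\label{eq:gamma}
|\Gamma_{jl}|\le5s\le1,\qquad \sum_lp_l\Gamma_{jl}^2\le24s^2p_j,\qquad
\|B\|_F^2\le Cs^2t .
\end{equation}
Let $Z\sim N(0,\Gamma)$ be independent of $I=(I_j)$. Put
$W_j=Z_j-\Gamma_{jj}/2$ and $D_j=e^{W_j}$. Then $\E D_j=1$ and
$\operatorname{Cov}(D_j,D_l)=e^{\Gamma_{jl}}-1$, which is at most
$2|\Gamma_{jl}|$ in absolute value. For a vector $u$, write
$\nu_u=\sum_jp_je^{u_j}\delta_{z_j}$.

\emph{Step 2: the likelihood ratio.}
Write $\varphi(I)=\varphi(\sum_jI_j\delta_{z_j})$. Comparing the Poisson and
Bernoulli probabilities of the counts $0$ and $1$, and using $1-p\le e^{-p}$, we
get
\begin{equation}\label{eq:lr}
\Pi_{\nu_u}\varphi\ge\E_I\Bigl[\varphi(I)
\exp\sum_j\{I_ju_j-p_j(e^{u_j}-1)-I_jp_j\}\Bigr].
\end{equation}
Let $\zeta=I-p$ and $G=\Gamma\zeta$. Take $u=W$ and use the Gaussian shift
identity
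$\E_Z[e^{\zeta^\top Z}f(Z)]=e^{\zeta^\top\Gamma\zeta/2}\E_Zf(Z+G)$. Since
$\zeta_j^2-I_j\ge-2I_jp_j$ and $\Gamma_{jj}\le1$, \eqref{eq:test} and
\eqref{eq:lr} give
\begin{equation}\label{eq:master}
e^{-Jt/6}\ge\E\bigl[\mathbf 1\{\nu_W\text{ far}\}\,\Pi_{\nu_W}\varphi\bigr]
\ge\E\bigl[\varphi(I)\,\mathbf 1\{\nu_{W+G}\text{ far}\}\,e^{-T_0-T}\bigr],
\end{equation}
where
\[
T_0=2\sum_jI_jp_j+\Bigl|\sum_{j<l}\Gamma_{jl}\zeta_j\zeta_l\Bigr|,\qquad
T=\sum_jp_j(e^{G_j}D_j-1-Z_j-G_j).
\]
We will show that the right side of \eqref{eq:master} is at least $ce^{-Ct}$.

\emph{Step 3: typical values of $I$.}
Put $p_j'=p_je^{G_j}$ and $\mu'=\nu_G$, and define
\[
K_{jl}'=\sqrt{p_j'p_l'}\,h_{jl},\qquad
B_{jl}'=\sqrt{p_j'p_l'}\,\Gamma_{jl},\qquad
M=\sum_{j,l}p_j'p_l'h_{jl}(e^{\Gamma_{jl}}-1).
\]
By \eqref{eq:gamma}, for $0\le x\le4$,
\[
1\le\E e^{xG_j}\le\exp\sum_lp_l\psi(x\Gamma_{jl})\le1+Cs^2p_j .
\]
It follows that $\E\psi(G_j)+\E(e^{G_j}-1)^2\le Cp_j$. By Cauchy--Schwarz, also
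$\E(e^{G_j+G_l}-1)^2\le Cs^2$. Interpreting $(e^x-1)/x$ as $1$ at $x=0$, we obtain
\[
\E|M-\langle K,B\rangle|\le\sum_{j,l}|K_{jl}B_{jl}|\,
\E\Bigl|e^{G_j+G_l}\frac{e^{\Gamma_{jl}}-1}{\Gamma_{jl}}-1\Bigr|
\le Cs\|K\|_F\|B\|_F\le Cs^2t .
\]
Moreover, $\E T_0\le2\sum_jp_j^2+\|B\|_F\le Ct$. Markov's inequality and
Lemma~\ref{lem:atoms} now show that, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\begin{gathered}
\varphi(I)\ge1/2,\qquad |M-\langle K,B\rangle|\le C_0s^2t,\\
T_0+\sum_jp_j\{\psi(G_j)+(e^{G_j}-1)^2\}+\|K'\|_F^2+\|B'\|_F^2\le C_0t .
\end{gathered}
\end{equation}
Here $C_0$ is universal. Fix $s=\min\{1/5,1/(16C_0)\}$, so that
$|M|\ge3st/16$ on this event. In Steps 4 and 5 we condition on a value of $I$
satisfying \eqref{eq:good}.

\emph{Step 4: the measure $\mu'$.}
Taking $u=0$ in \eqref{eq:lr} and using \eqref{eq:good} gives
$\Pi_\mu\varphi\ge e^{-Ct}$. Also,
$d^2(\mu,\mu')\le\sum_jp_j(e^{G_j}-1)^2\le C_0t$. Since $t\le N/J$, this implies
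$N/2\le|\mu'|\le4N$ for large $J$. Let $P'=\mu'/|\mu'|$. Every law $Q$ with
$d^2(P',Q)\le\eps$ has $d^2(\mu,|\mu'|Q)\le Ct$, so $|\theta(Q)|\le Cw$ by
Lemma~\ref{lem:ball}. Lemma~\ref{lem:modulus}, applied at $P'$, gives
$\sigma(P')\le Cw/\sqrt\eps$. With \eqref{eq:contra}, we conclude that
\begin{equation}\label{eq:center}
|h(\mu',\mu')|\le C\kappa t,\qquad
\sum_jp_j'h(z_j,\mu')^2=|\mu'|^3\{\sigma(P')^2+\theta(P')^2\}\le Ct .
\end{equation}

\emph{Step 5: the tilted measure is far with positive probability.}
Let $F=h(\nu_{W+G},\nu_{W+G})=\sum_{j,l}p_j'p_l'h_{jl}D_jD_l$. Then
$\E_ZF=h(\mu',\mu')+M$, so $|\E_ZF|\ge st/8$ for small $\kappa$. Put
$\beta=\|B'\|_F\le C\sqrt t$. The Gaussian Poincar\'e inequality
$\Var_ZF\le\E_Z\nabla F^\top\Gamma\nabla F$ and the shift identity give
\begin{align*}
\Var_ZF&\le4\beta\sum_jp_j'\,\E_Z\Bigl[D_j^2\Bigl(\sum_lp_l'h_{jl}D_l\Bigr)^2\Bigr]\\
&=4\beta\sum_jp_j'e^{\Gamma_{jj}}\,
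\E_Z\Bigl(\sum_lp_l'h_{jl}e^{2\Gamma_{jl}}D_l\Bigr)^2 .
\end{align*}
The last inner sum has variance at most $C\beta\sum_lp_l'h_{jl}^2$. Its mean is
$h(z_j,\mu')+\sum_lp_l'h_{jl}(e^{2\Gamma_{jl}}-1)$. The square of the second term
is also at most $C\beta\sum_lp_l'h_{jl}^2$, by Cauchy--Schwarz and
$\sum_lp_l'\Gamma_{jl}^2=(B'^2)_{jj}/p_j'\le\beta\Gamma_{jj}\le\beta$. Thus, by
\eqref{eq:good} and \eqref{eq:center},
\[
\Var_ZF\le C\beta(t+\beta\|K'\|_F^2)\le Ct^2 .
\]
The Paley--Zygmund inequality yields $\Pp_Z(|F|\ge st/16)\ge c_1$, where $c_1>0$
does not depend on $\kappa$ or $J$.

To bound $T$, write
\[
T=\sum_jp_j\psi(G_j)+\sum_jp_j(e^{G_j}-1)(D_j-1)+\sum_jp_j(D_j-1-Z_j).
\]
The last two sums are centered. The first of them has variance at most
$2\|B\|_F\sum_jp_j(e^{G_j}-1)^2$. The second has variance
$\sum_{j,l}p_jp_l\psi(\Gamma_{jl})\le\|B\|_F^2$. Hence $\E_Z|T|\le Ct$. Also,
$\E_Z|\nu_{W+G}|=|\mu'|\le4N$. With probability at least $c_1/2$ we therefore
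have
\[
|F|\ge st/16,\qquad |\nu_{W+G}|\le16N/c_1,\qquad T\le Ct/c_1 .
\]
If $\kappa(16/c_1)^2<s/16$, then $\nu_{W+G}$ is far on this event, by
\eqref{eq:contra}.

Substituting into \eqref{eq:master} gives
$e^{-Jt/6}\ge(c_1/8)e^{-C_0t-Ct/c_1}$. Since $t\ge2$, this is false for a large
universal $J$. Hence \eqref{eq:contra} is impossible, and $w\ge cR_N(P,t)$.
\end{proof}

\subsection{Necessity of the additional term}

\begin{proof}[Proof of Remark~\ref{rem:extra}]
Let $\cX$ be the disjoint union of $[0,1]$ and the set of finite sequences in
$[0,1]$. Put $h(x,y)=h(y,x)=1$ if the number $x$ occurs in the sequence $y$, and
$h=0$ otherwise. Let $P$ be uniform on $[0,1]$. Then
$\theta=\sigma=a=\tau=\lambda=b=0$ and $A\le2$.

Let $\eps=t/n$, let $y$ consist of $M$ independent uniform points, and put
$Q_y=(1-\eps/4)\operatorname{Unif}(y)+(\eps/4)\delta_y$. Then
$\theta(Q_y)=w:=(\eps/2)(1-\eps/4)\ge3\eps/8$. The average of $Q_y^n$ over $y$
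dominates $(1-\eps/4)^n(1-n^2/M)P^n$, and $(1-\eps/4)^n\ge e^{-t/3}$. Letting
$M\to\infty$, an honest interval at level $e^{-t}$ satisfies
$\Pp_P(w\notin\cC)\le e^{-2t/3}\le1/4$. It contains both $0$ and $w$ with
probability at least $5/8$, so $\E_P|\cC|\ge\eps/5$.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{The maximal inequality}

The following lemma is the inequality of \citet{Bousquet02}. The maximum over $n$
follows by applying Doob's inequality to his bound on the moment generating
function.

\begin{lemma}\label{lem:bousquet}
Let $V_i$ be centered i.i.d.\ elements of a separable Banach space with
$\|V_i\|\le u$. Suppose that $\E f(V_1)^2\le v$ for all $f$ in the dual unit
ball, and let $E=\E\|\sum_{i\le N}V_i\|$. With probability at least $1-e^{-t}$,
\[
\max_{n\le N}\Bigl\|\sum_{i\le n}V_i\Bigr\|
\le E+\sqrt{2t(Nv+2uE)}+\frac{ut}3\le2E+\sqrt{2Nvt}+\frac{4ut}3 .
\]
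\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:glz}]
We may assume $\rho>0$. Put $\kappa=\rho/\eps$, $x=\tau\sqrt t/N$ and
$y=b\eps^{3/2}$. Then
\begin{equation}\label{eq:kappa}
\tau^2/(\kappa N)=x^2/\rho\le x,\qquad b^2\eps^2/\kappa=y^2/\rho\le y .
\end{equation}
Let $(\lambda_k,f_k)$ be the eigenpairs of $\cK$ with $|\lambda_k|>\kappa$, where
$f_k=\cK f_k/\lambda_k$ is defined everywhere. Write
$h_2=\sum_k\lambda_kf_k\otimes f_k+g$.

\emph{Large eigenvalues.}
The centered vector $\Psi=(|\lambda_k|^{1/2}f_k)_k$ has
$\|\Psi\|^2\le b^2/\kappa$ by Bessel's inequality. Also,
$P\|\Psi\|^2\le\tau^2/\kappa$, and its covariance has norm at most $\lambda$. The
contribution of this part to the sum over $i\ne j\le n$ is at most
$\|\sum_{i\le n}\Psi(X_i)\|^2+\sum_{i\le N}\|\Psi(X_i)\|^2$ in absolute value.
Lemma~\ref{lem:bousquet}, Chernoff's bound and \eqref{eq:kappa} give, with
probability at least $1-2e^{-t}$,
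\begin{gather*}
\max_{n\le N}\frac1N\Bigl\|\sum_{i\le n}\Psi(X_i)\Bigr\|
\le\sqrt{2\lambda\eps}+\frac{2(x+y)}{\sqrt\rho}\le\sqrt{2\lambda\eps}+2\sqrt\rho,\\
\frac1{N^2}\sum_{i\le N}\|\Psi(X_i)\|^2
\le\frac{(e-1)\tau^2}{\kappa N}+\frac{b^2t}{\kappa N^2}\le2\rho .
\end{gather*}
After division by $N^2$, this part contributes at most
$2\lambda\eps+6\sqrt{\lambda\eps\rho}+6\rho$.

\emph{Small eigenvalues.}
We adapt the martingale argument of \citet{HRB03}. The kernel $g$ is degenerate,
with $L^2$ norm at most $\tau$ and operator norm at most $\kappa$. Its sections
have $L^2$ norm at most $b$, and $|g|\le A':=A+b^2/\kappa$. By \eqref{eq:kappa},
$A'\eps^2\le\rho$. Define the Orlicz norm
$\|f\|_*=\inf\{r>0:P\psi(|f|/r)\le\eps\}$. The inequality
$\psi(u)\le u^2/\{2(1-u/3)\}$ for $0\le u<3$ gives
\begin{equation}\label{eq:orlicz}
\|f\|_*\le\|f\|_2/\sqrt{2\eps}+\|f\|_\infty/3 .
\end{equation}

Let $G_n=\sum_{i\le n}g(\cdot,X_i)$ and $r_0=\max(A',b\sqrt N,\tau N/\sqrt t)$.
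For $z\in\cX$, put $v_z=N\|g(z,\cdot)\|_2^2/r_0^2\le1$. Then
$\E\psi(\pm G_N(z)/r_0)\le e^{(e-2)v_z}-1\le1.06\,v_z$. Thus
$Y=\eps^{-1}P\psi(|G_N|/r_0)$ has mean at most $2.12$. Since
$\psi(cu)\ge c^2\psi(u)$ for $c\ge1$ and $u\ge0$,
\[
\E\|G_N\|_*\le r_0\E\max(1,\sqrt Y)\le r_0(1+\E Y/4)\le1.55\,r_0 .
\]
Apply Lemma~\ref{lem:bousquet} in the $\|\cdot\|_*$-closure of the bounded
functions. By \eqref{eq:orlicz}, we may take $u=b/\sqrt{2\eps}+A'/3$. By duality
and \eqref{eq:orlicz}, we may take
\[
\sqrt v=\sup_{Pf^2\le1}\Bigl\|\int g(\cdot,z)f(z)P(dz)\Bigr\|_*
\le\kappa/\sqrt{2\eps}+b/3 .
\]
With probability at least $1-e^{-t}$, therefore,
\[
\max_{n\le N}\|G_n\|_*\le r:=3.1\,r_0+N\kappa+b\sqrt{2Nt}+\tfrac49A't .
\]

The sum $\Sigma_n=\sum_{i<j\le n}g(X_i,X_j)$ has increments $G_{n-1}(X_n)$. Hence
both processes $\exp\{\pm\Sigma_n/r-\sum_{j<n}P\psi(|G_j|/r)\}$ are
supermartingales. By Ville's inequality, with probability at least $1-3e^{-t}$ we
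have $\max_{n\le N}|\Sigma_n|\le r(t+N\eps)=2rt$. Finally, $r_0t/N^2\le\rho$, so
\[
4rt/N^2\le(12.4+4+4\sqrt2+16/9)\rho\le24\rho .
\]
Adding the two parts proves the theorem.
\end{proof}

\subsection{Coverage}

Put $F(y)=m^{-1/2}(h(\xi_i,y))_{i\le m}\in\R^m$ and
$\tilde\lambda=\max_{\|w\|=1}\sd\langle w,F\rangle$. Both depend only on the
$\xi_i$. Note that $\osc(F)=\hat b$, $\|PF\|=S(h_1)$ and
$\|\widehat PF\|=\hat\sigma$.

\begin{lemma}\label{lem:ucb}
With probability at least $1-8e^{-t}$, each of $b,a,\tau,\lambda,\sigma$ is at
most its barred version. Under (A2), the same holds after the replacements that
define $r_n(\theta)$.
\end{lemma}

\begin{proof}
For i.i.d.\ $Y_i\in[0,u]$ with mean $v$, Chernoff's bound gives
$\Pp(m^{-1}\sum_iY_i\le y)\le\exp\{-m(\sqrt v-\sqrt y)^2/u\}$ for $y\le v$. Apply
this to $\|\xi_if\|^2\le\osc(f)^2/2$, and apply Bernstein's inequality to
$\widehat P$. For a fixed $f$, each of the bounds
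\begin{align}
\sd(f)&\le S(f)+\gamma\osc(f),\label{eq:L}\\
Pf&\le\widehat Pf+2\gamma\sd(f)+\gamma^2\osc(f)\qquad(f\text{ real})\label{eq:B}
\end{align}
fails with probability at most $e^{-t}$. Let $S'$ be defined like $S$, with the
$\eta_j$ in place of the $\xi_i$. Then \eqref{eq:L} for $S'$ and \eqref{eq:B}
also apply to functions that depend on the $\xi_i$. We use these bounds eight
times.

\emph{Bounds for $b$ and $a$.}
We have $b=\sup_\cH\sd(f)$ and $a=\sup_\cH Pf$. Apply \eqref{eq:L} and
\eqref{eq:B} to deterministic near-maximizers, and let the approximation error
tend to zero. This gives $b\le\bar b$ and $a\le\hat a+2\gamma b+\gamma^2A$.

\emph{Bound for $\tau$.}
The map $f:x\mapsto h_2(x,\cdot)\in L^2(P)$ has $\sd(f)=\tau$, $\osc(f)=b$ and
$S(f)=\sd(F)$. Moreover, $S'(F)=\hat\tau$. Two uses of \eqref{eq:L} give
$\tau\le\hat\tau+\gamma\hat b+\gamma b$.

\emph{Bound for $\lambda$.}
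If $\lambda>0$, let $e$ be a unit eigenfunction for an eigenvalue $\pm\lambda$,
and put $f=\cK e$. Then $Pe=0$, $\sd(f)=\lambda$, $\osc(f)\le b$ and
$S(f)=\|P(eF)\|\le\tilde\lambda$. Hence $\lambda\le\tilde\lambda+\gamma b$. For a
unit vector $w$ attaining $\tilde\lambda$, we have
$S'(\langle w,F\rangle)=\|\mathbf G^\top w\|\le\hat\lambda$. Hence
$\tilde\lambda\le\hat\lambda+\gamma\hat b$.

\emph{Bound for $\sigma$.}
By \eqref{eq:L}, $\sigma\le\|PF\|+\gamma a$. Apply \eqref{eq:B} to
$\langle w,F\rangle$, where $w$ is a unit vector in the direction of $PF$. This
gives
$\|PF\|\le\hat\sigma+2\gamma\tilde\lambda+\gamma^2\hat b
\le\hat\sigma+2\gamma\bar\lambda$.

Under (A2), we have $a\le\sqrt{A\theta}$ and
$\hat b^2\le A\|m^{-1}\sum_i(\xi_i\Phi)^{\otimes2}\|_{\op}=A\|\mathbf G_0\|_{\op}$.
The replacements therefore preserve these bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}: coverage]
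By Bernstein's maximal inequality,
$\max_{n\le N}|\sum_{i\le n}h_1(X_i)|\le N(\sigma\sqrt{2\eps}+a\eps/3)$ with
probability at least $1-2e^{-t}$. Combine this with Theorem~\ref{thm:glz} and
Lemma~\ref{lem:ucb}. With probability at least $1-15e^{-t}$, the two terms of
\eqref{eq:hoeffding} are bounded by $r_{n,1}$ and $r_{n,2}$ for all
$4m\le n\le N$. The same holds for the radii that make up $r_n(\theta)$. The
failure probability is $\alpha$ in the fixed-sample version, and at most
$\sum_k\alpha\pi_k=\alpha$ in the sequential version.
\end{proof}

\subsection{Length}

\begin{proof}[Proof of Theorem~\ref{thm:upper}: length]
In both versions $m\asymp N\asymp n$, and the calibrating value of $t$ is
comparable to the one in the theorem. Write $R=R_N(P,t)$ and $\eps=t/N$. Since
$\gamma\asymp\sqrt\eps$ and $\sqrt t/N\le\eps$,
\begin{equation}\label{eq:rad}
r_n\le C\bigl(\hat\sigma\eps^{1/2}+\hat a\eps+\hat\tau\sqrt t/N
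+\hat\lambda\eps+\hat b\eps^{3/2}+A\eps^2\bigr).
\end{equation}
Direct calculation gives $\E\hat\tau^2=\tau^2$ and
$\E\hat\sigma^2=\sigma^2+\tau^2/(2m)$. The corresponding terms have mean at most
$CR$.

For i.i.d.\ Hilbert-valued $V_i$, the operator
$m^{-1}\sum_iV_i^{\otimes2}-\E V_1^{\otimes2}$ has expected Hilbert--Schmidt norm
at most $(\E\|V_1\|^4/m)^{1/2}$. We use this twice. First take
$V_i=h_2(\xi_i,\cdot)\in L^2(P)$. The empirical and population operators have
norms $\tilde\lambda^2$ and $\lambda^2$, and $\E\|V_1\|^4\le b^2\tau^2$. Next,
conditionally on the $\xi_i$, take $V_j=\eta_jF$. The two norms are now
$\hat\lambda^2$ and $\tilde\lambda^2$. Given $\eta_1$, the variable $\|V_1\|^2$
is an average of $m$ i.i.d.\ terms in $[0,A^2]$. Their conditional mean is at
most $b^2$ and has expectation $\tau^2$. So
$\E\|V_1\|^4\le(b^2+A^2/m)\tau^2$, and
\begin{equation}\label{eq:lam}
\E(\hat\lambda^2-\lambda^2)_+\le\tau(2b/\sqrt m+A/m).
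\end{equation}
It follows that
$\eps^2\E\hat\lambda^2\le(\lambda\eps)^2
+C(\tau\sqrt t/N)(b\eps^{3/2}+A\eps^2)\le CR^2$.

(a) The sequence $k\cE_k$ is nondecreasing, so
$\E\hat a\le a+\cE_{2m}\le a+C\cE_n$. The measures $\xi_i$ are symmetric in law,
and $|\xi_if|\le A$ for $f\in\cH$. Symmetrization and the contraction principle
for $u\mapsto u^2$ \citep[Theorem~4.12]{LedouxTalagrand91} give
\[
\E\hat b^2\le b^2+CA\,\E\sup_{f\in\cH}\Bigl|\frac1m\sum_i\xi_if\Bigr|
\le b^2+CA\cE_n .
\]
Since $\eps^{3/2}\sqrt{A\cE_n}\le A\eps^2+\eps\cE_n$, part (a) follows from
\eqref{eq:rad}.

(b) Let $\mathcal S$ be a uniformly random subset of $\{1,\ldots,m\}$. The
off-diagonal part of $\mathbf G_0$ is four times the average of its blocks
$\mathcal S\times\mathcal S^c$, each padded with zeros. Each block has the law of
the same block of $\mathbf G$. Therefore
$\E\|\mathbf G_0\|_{\op}\le A/m+4\E\hat\lambda$, and
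\[
\eps^{3/2}\E(A\|\mathbf G_0\|_{\op})^{1/2}
\le A\eps^2+\eps\E\|\mathbf G_0\|_{\op}\le CR .
\]
Thus $r_n(\vartheta)=r_n(0)+\beta\sqrt\vartheta$, where $\E r_n(0)\le CR$ and
$\beta\le C\eps\sqrt A$. For $\vartheta\in\cC_n^+$, use
$\sqrt\vartheta\le\sqrt\theta+|U_n-\theta|^{1/2}+|U_n-\vartheta|^{1/2}$ and
$\beta\sqrt z\le(\beta^2+z)/2$ to obtain
\[
|U_n-\vartheta|\le2r_n(0)+2\beta\sqrt\theta+2\beta^2+|U_n-\theta| .
\]
Since $\Var U_n=4\sigma^2/n+2\tau^2/\{n(n-1)\}\le CR^2$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Parts (b) and (c) follow from Theorems~\ref{thm:lower} and~\ref{thm:upper},
because in each case the additional term is at most $CR_n$. For the upper bound
in (a), fix $P$ and its projections $h_1$ and $h_2$. For every law $Q$,
\[
\theta(Q)=\theta(P)+2Qh_1+h_2(Q,Q).
\]
Use $\cC_n$ at level $\alpha/2$ for the kernel $h_1(x)+h_1(y)$. At $P$, this
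kernel has the same $\sigma$ and $a$ as $h$, while its other parameters and its
$\cE_n$ vanish. Use $\cC_n^+$ at level $\alpha/2$ for $h_2$, which satisfies (A2)
with feature map $\Phi-P\Phi$. At $P$, this kernel has $\theta=\sigma=a=0$ and
the same $\tau,\lambda,b,A$ as $h$. The sum of the two intervals, shifted by
$\theta(P)$, is honest. Its expected length at $P$ is at most $CR_n$.
\end{proof}

\section{Proofs of the sequential results}

\subsection{Iterated-logarithm behavior}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
(a) All hatted quantities are bounded by a constant multiple of $\sup|h|$. Along
the epochs, $\gamma\to0$, $N/n\to1$ and $\eps\sim\ell_n/n$. Hence
$\bar\rho=o(\eps)$. Both $e^{-t_k}$ and $n_k^{-1/2}$ are summable. By
Borel--Cantelli, Lemma~\ref{lem:ucb} and \eqref{eq:lam} give
$\bar\lambda\to\lambda$ almost surely. Thus $nr_{n,2}/\ell_n\to2\lambda$.

Next apply Lemma~\ref{lem:bousquet} to $F$, conditionally on the $\xi_i$. Almost
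surely, for all large $k$,
\[
|\hat\sigma-S(h_1)|\le\|\widehat PF-PF\|\le CA\gamma .
\]
The strong law gives $S(h_1)\to\sigma$, and $S(h_1)=0$ almost surely if
$\sigma=0$. Hence $\bar\sigma\to\sigma$, with $\bar\sigma=O(\gamma)$ when
$\sigma=0$. The remaining claims follow.

(b) We use a many-scale argument of the type introduced by \citet{Farrell64}. If
$\sigma>0$, let $f=h_1/\sigma$. If $\sigma=0<\lambda$, let $f$ be a unit
eigenfunction of $\cK$ for $\pm\lambda$. In both cases $f$ is bounded, $Pf=0$ and
$Pf^2=1$. For large $k$, put $m_k=2^{k^2}$, $u_k=\sqrt{\log k/(2m_k)}$ and
$Q_k=(1+u_kf)P$. Then $w_k=|\theta(Q_k)-\theta(P)|$ is asymptotic to
$\sigma\sqrt{\ell_{m_k}/m_k}$ in the first case, and to
$\lambda\ell_{m_k}/(4m_k)$ in the second.

The likelihood ratios $\Lambda_k=\prod_{i\le m_k}\{1+u_kf(X_i)\}$ have mean one
under $P$. For $j\le k$ we have $\E\Lambda_j\Lambda_k=(1+u_ju_k)^{m_j}$. This is
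at most $\sqrt k$ if $j=k$, and at most $\exp(2^{-k}\log k)$ if $j<k$. Hence
$M^{-1}\sum_{M<k\le2M}\Lambda_k\to1$ in $L^2$.

Let $B_k=\{\theta(P)\in\cC_{m_k}',\ |\cC_{m_k}'|<w_k\}$. On $B_k$ the interval
misses $\theta(Q_k)$, so $\E\Lambda_k\mathbf 1_{B_k}\le\alpha$. For
$B=\bigcap_{k\ge k_0}B_k$, it follows that $\E\Lambda_k\mathbf 1_B\le\alpha$ for
all $k\ge k_0$. Averaging over $k$ gives $\Pp(B)\le\alpha$. Letting
$k_0\to\infty$, we see that $B_k$ fails infinitely often with probability at
least $1-\alpha$. On the coverage event, this means $|\cC_{m_k}'|\ge w_k$
infinitely often.
\end{proof}

\subsection{Sequential testing}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
If $\sigma=0$, the first term of \eqref{eq:hoeffding} vanishes almost surely, so
(a) is contained in the proof of coverage. For (b), Theorem~\ref{thm:upper}(b)
and \eqref{eq:cs} give $\E|\cC_n^+|\le C(D_n+\sqrt{D_n\theta})$. If
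$0\in\cC_n^+$, then either $\theta\notin\cC_n^+$ or $|\cC_n^+|\ge\theta$.
Markov's inequality proves the claim when $D_n\le\theta$, and otherwise the claim
is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bet}]
Fix a history $x_{1:k}$ and a finitely supported law $Q$ on the ball with mean
zero. Mixing $Q$ with the uniform law on $\{\pm x_1,\ldots,\pm x_k\}$ gives a
null law under which this history has positive probability. Letting the mixing
weight tend to zero shows that
\[
\int M_{k+1}(x_{1:k},x)\,Q(dx)\le M_k(x_{1:k}).
\]
Now draw $v$ uniformly and sample from $P_v$. Let $Q_k$ be the predictive law
after $k$ observations, and let $\mu_k$ be its mean. The signs of unobserved
coordinates remain uniform, so $\|\mu_k\|\le\sqrt k/d$. The law proportional to
$Q_k+\|\mu_k\|\delta_{-\mu_k/\|\mu_k\|}$, or $Q_k$ itself if $\mu_k=0$, has mean
zero. Hence
\[
\E(M_{k+1}\mid X_1,\ldots,X_k)\le(1+\sqrt k/d)M_k .
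\]
Ville's inequality for $M_k/\prod_{j<k}(1+\sqrt j/d)$ bounds the average power by
$\alpha\exp(n^{3/2}/d)$.

Under $P_v$ we have $\theta=1/d$, $\lambda\le1/d$, $\tau\le d^{-1/2}$ and $A=4$.
So $D_n/\theta\le\sqrt{td}/n+t/n+4dt^2/n^2$. By Corollary~\ref{cor:test}(b), the
power is at least $1/2$ once $n\ge C\sqrt d\,\{\log(e/\alpha)+\ell_n\}$.
\end{proof}

\end{document}
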